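\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}^{\ast}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\kK}{\mathcal{K}}
\newcommand{\lL}{\mathcal{L}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\qQ}{\mathcal{Q}}
\newcommand{\rR}{\mathcal{R}}
\newcommand{\dDT}{\mathcal{DT}}
\newcommand{\Dbc}{D^b_{\mathrm{coh}}}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}

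\title[Torus localization]{Torus localization for categorical Donaldson-Thomas theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove two localization theorems for Donaldson-Thomas categories given by a function on a smooth quasi-projective variety. The $\C$-action which rescales the function yields a bounded t-structure, whose heart is glued from the categories of coherent sheaves on the fixed components of the critical locus. If the critical locus is proper, a $\C$-action which preserves the function yields a finite semiorthogonal decomposition into the categories of the fixed components, after dividing by a large cyclic group. As applications, we obtain abelian categories whose simple objects are indexed by plane partitions or molten crystals, and full exceptional collections on cyclic quotient stacks of all smooth projective varieties having a torus action with finitely many fixed points.
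\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Donaldson-Thomas (DT) invariants are computed mainly by wall-crossing and by torus localization. The first method has a categorical counterpart. Toda~\cite{TodaBook} defined DT categories of $(-1)$-shifted cotangent stacks, and showed in~\cite{TodaTheta} that $\Theta$-stratifications give semiorthogonal decompositions of them when the base has a good moduli space. Later developments include the decompositions into quasi-BPS categories~\cite{PT, BPT} and the duality conjectures of~\cite{TodaDol}.

The second method reduces DT invariants of toric 3-folds to counts of plane partitions~\cite{MNOP}, and it underlies the definition of Vafa-Witten invariants~\cite{TT}. A cohomological version is due to Descombes~\cite{Des}. Our aim is to lift this method to DT categories.

For the category which is equivariant for a torus preserving the super-potential, the window theorem~\cite{HL, BFK} already gives an infinite decomposition in terms of fixed loci. It does not treat the $\C$-action that is part of the definition of a DT category, since this action rescales the super-potential. Twisting by its characters is the shift functor, so a bound on weights does not define a triangulated subcategory. We show that such bounds define a t-structure instead. For actions preserving the super-potential, we show that a finite cyclic subgroup of the torus is enough to produce a decomposition.

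\subsection{Hearts of DT categories}
Let $Y$ be a smooth quasi-projective variety with a $\C$-action such that $-1\in\C$ acts trivially, and let $w\colon Y\to\mathbb{C}$ be a function of weight two. We set
\[
C=\Crit(w), \qquad C^{+}=\{y\in C : \lim_{t\to 0}t\cdot y \text{ exists in } C\}.
\]
We write $\MF(Y,w)$ for the idempotent completion of the category of $\C$-equivariant coherent factorizations, and $\MF(Y,w)_{C^+}$ for the subcategory of objects supported on $C^+$.

\begin{thm}\label{thm:heart}
Suppose that $C^+$ is closed in $C$. Then $\MF(Y,w)_{C^+}$ has a bounded t-structure whose heart $\aA$ is noetherian and has the following properties.
\begin{enumerate}
\item There are a decomposition $C^{\C}=F_1\sqcup\cdots\sqcup F_N$ of the fixed scheme into open and closed subschemes, and Serre subcategories
\[
0=\aA_0\subset\aA_1\subset\cdots\subset\aA_N=\aA, \qquad \aA_i/\aA_{i-1}\simeq\Coh(F_i).
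\]
\item If $C^{\C}$ is finite, then $\aA$ is of finite length, and its simple objects are in bijection with the points of $C^{\C}$.
\end{enumerate}
\end{thm}

Both $C$ and its fixed locus may be arbitrarily singular. The hypothesis holds whenever $C$ has an equivariant proper morphism to an affine scheme. We have $C^+=C$ for the local models of~\cite{TodaTheta} in which the group acts freely on the semistable locus. The theorem then describes the whole DT category, and shows that the Verdier quotient defining it is idempotent complete (Corollary~\ref{cor:DT}).

\subsection{Semiorthogonal decompositions via fixed loci}
Suppose that a second torus $T\cong\C$ acts on $Y$, commuting with the first action and preserving $w$. Let $Z_1,\ldots,Z_r$ be the connected components of $Y^T$ which meet $C$. Let $d_i$ be the sum of the $T$-weights of the tangent space of $Y$ at a point of $Z_i$.

\begin{thm}\label{thm:sod}
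Suppose that $C$ is proper. Let $k\ge1$ satisfy $k+d_i\ge0$ for all $i$, and let $\mu_k\subset T$ be the subgroup of order $k$. Then $\MF([Y/\mu_k],w)$ has a semiorthogonal decomposition consisting of $k+d_i$ copies of $\MF(Z_i,w|_{Z_i})$ for each $i$. The same holds with $[Y/\mu_k]$ replaced by the $Y$-bundle
\[
Y\times^T(\mathbb{A}^k\setminus\{0\})\to\mathbb{P}^{k-1}.
\]
\end{thm}

In general one cannot take $k=1$, see Remark~\ref{rmk:P2}.

\subsection{Applications: plane partitions and exceptional collections}
The scheme $\Hilb^n(\mathbb{C}^3)$ is the critical locus of a function $w$ on the non-commutative Hilbert scheme $Y$ of the quiver with three loops. Let $\Hilb^n(\mathbb{C}^3)_{z=0}$ be the locus of subschemes supported on the plane $z=0$.

\begin{cor}\label{cor:plane}
Give the coordinates $x,y,z$ the weights $2a,2b,2c$, where $a,b>0>c$ are general integers with $a+b+c=1$. Then $\MF(Y,w)_{\Hilb^n(\mathbb{C}^3)_{z=0}}$ has a bounded t-structure with a heart of finite length, whose simple objects are indexed by the plane partitions of $n$. In particular, their classes form a $\mathbb{Z}$-basis of its Grothendieck group.
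\end{cor}

Here ``general'' means outside finitely many hyperplanes depending on $n$. Corollary~\ref{cor:crystal} gives the same result for every consistent brane tiling. No auxiliary torus and no localization of coefficients enter these statements.

Theorem~\ref{thm:sod} is also of interest when $w=0$.

\begin{cor}\label{cor:cell}
Let $X$ be a smooth projective variety with a $T$-action having finitely many fixed points. Then for all $k\gg0$, the category $\Dbc([X/\mu_k])$ has a full exceptional collection of length $k\cdot\chi(X)$.
\end{cor}

\subsection{Related work and limitations}
Our gluing of t-structures follows the construction of perverse coherent sheaves~\cite{AB}. The idea of combining weights with cohomological degrees comes from the staggered sheaves of Achar~\cite{Ach} and Achar-Treumann~\cite{AT}. The estimates in Section~\ref{sec:heart} are modeled on the weight estimates of~\cite{HL}. The proof of Theorem~\ref{thm:sod} applies~\cite{BFK} to a master space in the sense of~\cite{Tha}, choosing the weight of the extra coordinate so that every wall is crossed in the same direction.

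We do not reach the main goal behind~\cite{TodaTheta}: neither the d-critical D/K conjecture nor a categorical Kontsevich-Soibelman formula for arbitrary walls is proved here. Our theorems also require a global pair $(Y,w)$. They cover fine moduli spaces for quivers with graded potentials, but not the DT categories of arbitrary local surfaces.

\subsection{Notation and convention}
We work over $\mathbb{C}$. A function $f$ has weight $n$ if $f(t\cdot y)=t^nf(y)$. Functors between triangulated categories are derived, and $\Hom^j(E,G)=\Hom(E,G[j])$. A subcategory is \emph{dense} if every object is a direct summand of one of its objects.

\section{Factorization categories and attracting loci: review}

\subsection{Factorization categories}\label{subsec:MF}
We use the conventions of~\cite[Section~2.1]{TodaTheta} and refer to~\cite{EP, PV} for the foundations. The shift $[1]$ is the twist by the weight one character. So the tensor product with a free module generated in weight $n$ is $[-n]$.

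The category $\MF_{\mathrm{qcoh}}(Y,w)$ of quasi-coherent factorizations is compactly generated, with compact objects $\MF(Y,w)$. Equivariant quasi-coherent complexes act on it by tensor product. Every object is supported on $\Crit(w)$.

For an invariant closed subset $B$ and an invariant open subset $U$, restriction gives a fully faithful functor with dense image
\begin{equation}\label{eq:loc}
\MF(Y,w)_B/\MF(Y,w)_{B\setminus U}\hookrightarrow\MF(U,w)_{B\cap U}.
\end{equation}
This is the localization theorem of~\cite{Nee}. It applies because the objects with a given support are generated by tensor products of coherent factorizations with Koszul complexes. In particular, $\MF(Y,w)_B$ does not change if we remove from $Y$ an invariant closed subset disjoint from $B\cap\Crit(w)$.

\subsection{Koszul duality}
Let $V$ be a vector bundle on a smooth quasi-projective scheme $Z$, with a section $s$. Let $\mathfrak{F}$ be the derived zero locus of $s$, and $F$ its classical truncation. The section defines a fiberwise linear function $w_s$ on $V^{\vee}$, and we give the fibers weight two.

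\begin{thm}[\cite{Isik, Shi, Hir}, {\cite[Theorem~2.3.3]{TodaBook}}]\label{thm:koszul}
There is an equivalence
\[
\Phi\colon\Dbc(\mathfrak{F})\xrightarrow{\sim}\MF(V^{\vee},w_s)
\]
commuting with tensor products by vector bundles on $Z$. It sends $A\in\Coh(F)$ to its pull-back to $V^{\vee}$ with the zero differential.
\end{thm}

Recall that $\Coh(F)$ is the heart of the standard t-structure on $\Dbc(\mathfrak{F})$.

\subsection{Attracting loci}\label{subsec:BB}
Choose an equivariant embedding $Y\subset\mathbb{P}(H)$, where $H=\bigoplus_mH_m$ is a $\C$-representation~\cite{Sum}. For $y\in Y$, let $m_-(y)$ and $m_+(y)$ be the smallest and the largest $m$ such that the $H_m$-component of $y$ is non-zero. The subset
\[
Y_{\le m}=\{y\in Y : m_-(y)\le m\}
\]
is open, and $\{m_-=m\}$ is closed in it. On $\{m_-=m\}$ the limit for $t\to0$ is the projection to $\mathbb{P}(H_m)$. Therefore the set $B_m$ of points of $\{m_-=m\}$ whose limit lies in $\overline{Y}\setminus Y$ is closed in $Y_{\le m}$. We set
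\begin{equation}\label{eq:cells}
Y_m=Y_{\le m}\setminus B_m,\qquad S_m=\{m_-=m\}\setminus B_m,\qquad Z_m=Y\cap\mathbb{P}(H_m).
\end{equation}
Then $Z_m$ is a union of components of $Y^{\C}$. Its attracting locus is $S_m$, which is closed in $Y_m$, and $Y_m\setminus S_m=Y_{\le m-1}$.

By~\cite{BB}, the schemes $S_m$ and $Z_m$ are smooth. Locally on $Z_m$, the limit morphism $S_m\to Z_m$ is the projection from the product with a representation having positive weights. The conormal bundle of $S_m$ has negative weights along $Z_m$.

\subsection{Elementary wall-crossing}
We use the following form of the window theorem.

\begin{thm}[{\cite[Theorem~3.5.2]{BFK}}, see also~\cite{HL}]\label{thm:BFK}
Let $T$ act on a smooth quasi-projective variety $W$, commuting with a $\C$-action and preserving a function $w$ of $\C$-weight two. Let $Z$ be a component of $W^T$ whose attracting locus $S^+$ and repelling locus $S^-$ are closed. Suppose that the sum $d$ of the $T$-weights of the tangent space of $W$ along $Z$ is non-negative. Then $\MF([(W\setminus S^-)/T],w)$ has a semiorthogonal decomposition consisting of $\MF([(W\setminus S^+)/T],w)$ and $d$ copies of $\MF(Z,w|_Z)$.
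\end{thm}

\section{Gluing of t-structures}\label{sec:glue}
The quotient functors we need have no adjoints, so the gluing theorem of~\cite{BBD} does not apply. We replace the adjoints by an approximation property.

Let $\kK\subset\dD$ be a thick subcategory of a triangulated category, with Verdier quotient $q\colon\dD\to\qQ$. Suppose that $\kK$ and $\qQ$ have bounded t-structures, with hearts $\bB$ and $\bB'$. We impose the following condition.
\begin{itemize}
\item[$(\ast)$] For every $E\in\dD$ there are morphisms $E^-\to E\to E^+$ with cones in $\kK$, such that
\[
\Hom^j(E^-,A)=\Hom^j(A,E^+)=0 \quad\text{for all } A\in\bB,\ j\le0.
\]
\end{itemize}

\begin{prop}\label{prop:glue}
Under $(\ast)$, the category $\dD$ has a bounded t-structure whose heart $\aA$ contains $\bB$ as a Serre subcategory, with $\aA/\bB\simeq\bB'$. If $\bB$ and $\bB'$ are noetherian, then so is $\aA$. If they are of finite length, then so is $\aA$, and its simple objects are in bijection with those of $\bB$ together with those of $\bB'$.
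\end{prop}

\begin{proof}
Define extension closed subcategories of $\dD$ by
\[
\lL^{\le n}=\{E:\Hom(E,\kK^{\ge n+1})=0\},\qquad
\rR^{\ge n}=\{E:\Hom(\kK^{\le n-1},E)=0\}.
\]
They intersect $\kK$ in $\kK^{\le n}$ and $\kK^{\ge n}$.

\emph{Step 1.} For every $E\in\dD$ and $n\in\mathbb{Z}$, there are distinguished triangles
\begin{align}
&E'\to E\to K', && E'\in\lL^{\le n},\quad K'\in\kK^{\ge n+1},\label{eq:a}\\
&K''\to E\to E'', && K''\in\kK^{\le n},\quad E''\in\rR^{\ge n+1}.\label{eq:b}
\end{align}
By shifting we may assume $n=0$. Let $K$ be the cone of $E^-\to E$, and set $K'=\tau^{\ge1}K$. The fiber of $E\to K'$ is an extension of $\tau^{\le0}K$ by $E^-$, so it lies in $\lL^{\le0}$. This gives (\ref{eq:a}), and (\ref{eq:b}) is dual. Since $K$ is bounded, we also see that $E\in\lL^{\le n}$ for $n\gg0$. Dually, $E\in\rR^{\ge n}$ for $n\ll0$.

\emph{Step 2.} We show that
\[
\dD^{\le n}=\lL^{\le n}\cap q^{-1}(\qQ^{\le n}),\qquad
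\dD^{\ge n}=\rR^{\ge n}\cap q^{-1}(\qQ^{\ge n})
\]
is a bounded t-structure. Take $f\colon E\to G$ with $E\in\dD^{\le0}$ and $G\in\dD^{\ge1}$. Then $q(f)=0$, so $f$ factors through some $K\in\kK$. As $\Hom(E,\tau^{\ge1}K)=0$, it factors through $\tau^{\le0}K$. As $\Hom(\tau^{\le0}K,G)=0$, we get $f=0$.

For arbitrary $E$, represent $\tau^{\le0}q(E)\to q(E)$ by a morphism $E_1\to E$ in $\dD$. By (\ref{eq:a}) we may assume $E_1\in\lL^{\le0}$, hence $E_1\in\dD^{\le0}$. Apply (\ref{eq:b}) with $n=0$ to the cone $E_2$ of this morphism, to get a triangle $K''\to E_2\to E_3$. Then $E_3\in\dD^{\ge1}$. The fiber of $E\to E_3$ is an extension of $K''$ by $E_1$, so it lies in $\dD^{\le0}$. Boundedness follows from Step~1.

\emph{Step 3.} The functor $q$ is t-exact, and the kernel of $\aA\to\bB'$ is $\bB$. So $\bB$ is a Serre subcategory and $\aA/\bB\to\bB'$ is faithful. Applying $H^0$ to lifts of objects, and to roofs representing morphisms, shows that it is essentially surjective and full.

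Let $E\in\aA$. In (\ref{eq:b}) with $n=0$, the object $K''$ is an extension of $E$ by $E''[-1]$, so it lies in $\rR^{\ge0}$ and hence in $\bB$. Every morphism from an object of $\bB$ to $E$ factors through $K''$. Thus $E$ has a largest subobject lying in $\bB$. Dually, by (\ref{eq:a}) with $n=-1$, it has a largest quotient lying in $\bB$.

Suppose that $\bB$ and $\bB'$ are noetherian. An ascending chain $E_i\subset E$ becomes constant in $\bB'$, say for $i\ge i_0$. The objects $E_i/E_{i_0}$ lie in the largest subobject of $E/E_{i_0}$ belonging to $\bB$, so the chain terminates.

Finally suppose that $\bB$ and $\bB'$ are of finite length. If $q(E)$ is simple, divide $E$ by its largest subobject in $\bB$, and take the kernel of the map to the largest quotient in $\bB$. The result has no non-zero subobject or quotient in $\bB$, so it is simple. Induction on the length of $q(E)$ shows that $\aA$ is of finite length. Two simple objects outside $\bB$ which are isomorphic in $\aA/\bB$ are isomorphic in $\aA$. This gives the last assertion.
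\end{proof}

\section{Hearts of DT categories}\label{sec:heart}

\subsection{The category supported on one attracting locus}
In this subsection and the next, we fix $m$ and write $(Y,S,Z)$ for the triple (\ref{eq:cells}). Let $i\colon S\hookrightarrow Y$ be the inclusion, $I$ its ideal sheaf, $N$ its normal bundle and $\pi\colon S\to Z$ the limit morphism. The \emph{weights} of an equivariant vector bundle on $S$ are those of its restriction to $Z$. Since $-1$ acts trivially on $Y$, the bundle $N$ has weights $\ge2$.

Let $V$ be the weight two part of $\pi_{\ast}\oO_S$. It is a vector bundle on $Z$, and $w|_S$ is a section $s$ of it. We obtain a morphism
\[
\rho\colon S\to V^{\vee}=\Spec_Z\Sym V,\qquad w|_S=\rho^{\ast}w_s.
\]
Locally on $Z$, this is the projection from the product with a representation of weights $\ge4$. The weight two part of $\Omega_Y|_Z$ is $V$, and $dw|_Z=s$. So the zero scheme $F$ of $s$ equals $C\cap Z$. With $\mathfrak{F}$ and $\Phi$ as in Theorem~\ref{thm:koszul}, we define
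\[
P=\rho^{\ast}\Phi\colon\Dbc(\mathfrak{F})\to\MF(S,w),\qquad
\Psi=i_{\ast}P\colon\Dbc(\mathfrak{F})\to\MF(Y,w)_S.
\]
For $A\in\Coh(F)$, the object $\Psi(A)$ is the sheaf $i_{\ast}\pi^{\ast}A$ with the zero differential.

\begin{lem}\label{lem:est}
Let $A,B\in\Coh(F)$.
\begin{enumerate}
\item The map $\Hom^j_{\mathfrak{F}}(A,B)\to\Hom^j(PA,PB)$ is bijective for $j\le3$.
\item If $\eE$ is an equivariant vector bundle on $S$ with weights $\ge n$, then $\Hom^j(PA,PB\otimes\eE)=0$ for $j<n$.
\item The map $\Hom^j_{\mathfrak{F}}(A,B)\to\Hom^j(\Psi A,\Psi B)$ is bijective for $j\le2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $\Hom^j(PA,PB)=\Hom^j(\Phi A,\Phi B\otimes\rho_{\ast}\oO_S)$. Filter $\rho_{\ast}\oO_S$ by the submodules generated in weights $\le e$. This filtration is exhaustive and begins with $\oO_{V^{\vee}}$. Its other graded pieces are pull-backs of vector bundles $M_e$ on $Z$, placed in weights $e\ge4$. Such a piece contributes $\Hom^{j-e}_{\mathfrak{F}}(A,B\otimes M_e)$, which is zero for $j<4$. The claim follows because $\Phi A$ is compact.

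(2) The same kind of filtration on $\eE$ is finite. Its graded pieces are $\pi^{\ast}\eE_e$ placed in weight $e\ge n$, where $\eE|_Z=\bigoplus_e\eE_e$. Such a piece contributes $\Hom^{j-e}(PA,P(B\otimes\eE_e))$, which is zero for $j<e$ by (1).

(3) Resolve the coherent factorization $i_{\ast}PA$ as follows. Represent $PA$ by a factorization $a$ with locally free components, and choose a finite resolution of $i_{\ast}a$ by locally free factorizations on $Y$. The restriction of this resolution to $S$ is a complex of factorizations with cohomology $a\otimes\bigwedge^kN^{\vee}$ in degree $-k$. So the fiber of the counit $i^{\ast}i_{\ast}PA\to PA$ is an iterated extension of the objects $PA\otimes\bigwedge^kN^{\vee}[k]$ for $k\ge1$. By (2), we have
\[
\Hom^j\Bigl(PA\otimes{\textstyle\bigwedge^k}N^{\vee}[k],PB\Bigr)
=\Hom^{j-k}\Bigl(PA,PB\otimes{\textstyle\bigwedge^k}N\Bigr)=0
\]
for $j<3k$. Therefore $\Hom^j(PA,PB)\to\Hom^j(\Psi A,\Psi B)$ is bijective for $j\le2$, and we conclude by (1).
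\end{proof}

\begin{lem}\label{lem:gen}
The objects $PA$ for $A\in\Coh(F)$ generate $\MF(S,w)$ as a thick subcategory. The objects $\Psi A$ generate $\MF(Y,w)_S$ as a thick subcategory.
\end{lem}

\begin{proof}
These objects are compact. By~\cite{Nee}, it suffices to show that their shifts have zero right orthogonal among quasi-coherent factorizations with the relevant support.

Let $M\in\MF_{\mathrm{qcoh}}(S,w)$ be right orthogonal to all $PA[j]$. Then $\rho_{\ast}M=0$ by Theorem~\ref{thm:koszul}. Locally on $Z$, the Koszul resolution of the relative diagonal of $\rho$ expresses $M$ as a finite iterated extension of shifts of $\rho^{\ast}\rho_{\ast}M$. So $M$ is locally zero, hence zero.

Now let $M\in\MF_{\mathrm{qcoh}}(Y,w)$ be supported on $S$ and right orthogonal to all $\Psi A[j]$. By the first part we have $i^!M=0$. Write $(-)^{\vee}$ for the derived dual. The object $M\otimes(\oO_Y/I^n)^{\vee}$ is an iterated extension of the objects $i_{\ast}(i^!M\otimes\Sym^kN)$ for $0\le k<n$, so it is zero. The colimit of these objects over $n$ is the local cohomology of $M$ along $S$, which is $M$.
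\end{proof}

\begin{prop}\label{prop:cell}
The functor $\Psi$ identifies $\Coh(F)$ with the heart of a bounded t-structure on $\MF(Y,w)_S$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:est}~(3), the functor $\Psi$ is fully faithful on $\Coh(F)$. Its essential image $\bB$ has no morphisms of negative degree, and is closed under extensions. Since $\Psi$ is defined on $\Dbc(\mathfrak{F})$, the cone of a morphism in $\bB$ is an extension of its cokernel by the shift of its kernel. So $\bB$ is an admissible abelian subcategory. By~\cite[1.3.13, 1.3.14]{BBD}, it is the heart of a bounded t-structure on the triangulated subcategory it generates. That subcategory is idempotent complete by~\cite{LC}, so it equals $\MF(Y,w)_S$ by Lemma~\ref{lem:gen}.
\end{proof}

\subsection{The approximation property}

\begin{prop}\label{prop:approx}
For $E\in\MF(Y,w)$ and $n\gg0$, the morphisms
\[
E^-=E\otimes I^n\longrightarrow E\longrightarrow E^+=E\otimes(I^n)^{\vee}
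\]
satisfy $(\ast)$ for $\kK=\MF(Y,w)_S$ and $\bB=\Psi(\Coh(F))$.
\end{prop}

\begin{proof}
The sheaf $I^n$ is a perfect complex, and both cones are supported on $S$.

We first claim that for each $M\in\MF(S,w)$ there is a constant $c$ such that
\begin{equation}\label{eq:unif}
\Hom^j(M,PA\otimes\eE)=\Hom^j(PA,M\otimes\eE)=0\qquad(j<e-c)
\end{equation}
for all $A\in\Coh(F)$, all $e$, and all equivariant vector bundles $\eE$ with weights $\ge e$. Indeed, the objects $M$ with this property form a thick subcategory. It contains $P(\Coh(F))$ by Lemma~\ref{lem:est}~(2), so it is everything by Lemma~\ref{lem:gen}.

Locally, $I$ is generated by a regular sequence of homogeneous functions of weights $\le-2$. The Koszul complex of this sequence shows that $\mathcal{T}_k=\Tor_k^{\oO_Y}(I^n,\oO_S)$ is a vector bundle on $S$ with weights $\le-2n$. Therefore $J=(i^{\ast}I^n)^{\vee}$ is a finite iterated extension of the objects $\mathcal{T}_k^{\vee}[-k]$ for $k\ge0$, and each $\mathcal{T}_k^{\vee}$ has weights $\ge2n$. By adjunction we have
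\begin{align*}
\Hom^j(E^-,\Psi A)&=\Hom^j(i^{\ast}E,PA\otimes J),\\
\Hom^j(\Psi A,E^+)&=\Hom^j(PA,i^!E\otimes J).
\end{align*}
The object $i^!E$ differs from $i^{\ast}E$ by a shifted line bundle, so both lie in $\MF(S,w)$. By (\ref{eq:unif}), the two groups vanish for $j<2n-c$, where $c$ is independent of $A$ and $n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:heart}}
We return to the notation of Subsection~\ref{subsec:BB}. The set $B_m$ is disjoint from $C^+$, so we have
\[
\dD_m:=\MF(Y_{\le m},w)_{C^+\cap Y_{\le m}}\simeq\MF(Y_m,w)_{C^+\cap Y_m}.
\]
This category is zero for $m\ll0$, and equals $\MF(Y,w)_{C^+}$ for $m\gg0$. We construct its t-structure by induction on $m$.

Since $S_m\cap C=S_m\cap C^+$, the category $\kK_m=\MF(Y_m,w)_{S_m}$ is the kernel of $\dD_m\to\dD_{m-1}$. By (\ref{eq:loc}), the functor
\begin{equation}\label{eq:quot}
\dD_m/\kK_m\to\dD_{m-1}
\end{equation}
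is fully faithful with dense image. By Proposition~\ref{prop:cell}, the category $\kK_m$ has a bounded t-structure, so $K_{-1}(\kK_m)=0$ by~\cite[Theorem~1.1]{AGH}. The localization sequence in K-theory shows that $K_0(\dD_m)\to K_0(\dD_{m-1})$ is surjective. A dense triangulated subcategory is determined by its image in $K_0$ by~\cite[Theorem~2.1]{Tho}, so (\ref{eq:quot}) is an equivalence.

The objects $E^{\pm}$ of Proposition~\ref{prop:approx} are supported on $C^+$ whenever $E$ is. Hence $\kK_m\subset\dD_m$ satisfies $(\ast)$. Proposition~\ref{prop:glue} now gives a heart in $\dD_m$ which contains $\Coh(C\cap Z_m)$ as a Serre subcategory, with quotient the heart of $\dD_{m-1}$.

Take $F_1,\ldots,F_N$ to be the non-empty schemes $C\cap Z_m$, in decreasing order of $m$. This proves (1), and the heart is noetherian by Proposition~\ref{prop:glue}. If $F_i$ is finite, then $\Coh(F_i)$ is of finite length with one simple object for each point. So (2) follows from the same proposition.\qed

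\subsection{DT categories for $(-1)$-shifted cotangents}
Let a reductive group $G$ act on a smooth affine variety, and let $\mathfrak{U}$ be the derived zero locus of an invariant section of an equivariant vector bundle $\mathbb{V}$. Put $\mathfrak{M}=[\mathfrak{U}/G]$ and $\nN=t_0(\Omega_{\mathfrak{M}}[-1])$. For a character $l$ of $G$, let $\nN^{l\text{-ss}}$ be the semistable locus. The category $\dDT^{\C}(\nN^{l\text{-ss}})$ is the Verdier quotient of $\Dbc(\mathfrak{M})$ by the objects with unstable singular support.

\begin{cor}\label{cor:DT}
Suppose that the points of $\nN^{l\text{-ss}}$ have trivial stabilizers. Then $\dDT^{\C}(\nN^{l\text{-ss}})$ is idempotent complete. It has a bounded t-structure with a noetherian heart, filtered as in Theorem~\ref{thm:heart} by categories of coherent sheaves on the $\C$-fixed locus of $\nN^{l\text{-ss}}$.
\end{cor}

\begin{proof}
Let $Y$ be the quotient by $G$ of the set of $l$-stable points of $\mathbb{V}^{\vee}$ with trivial stabilizer. It is smooth and quasi-projective, and the function $w$ induced by the section has critical locus $C=\nN^{l\text{-ss}}$. By Koszul duality with supports~\cite[Proposition~2.3.9]{TodaBook}, the DT category is the dense subcategory of $\MF(Y,w)$ formed by coherent factorizations. The scheme $C$ is projective over the spectrum of a non-negatively graded ring, so $C^+=C$ and Theorem~\ref{thm:heart} applies to $\MF(Y,w)$.

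By its proof, $K_0(\MF(Y,w))$ is generated by arbitrary lifts of the objects $\Psi(A)\in\kK_m$, for all $m$ and $A$. Each $\Psi(A)$ is an equivariant coherent sheaf on $w^{-1}(0)\cap Y_m$, so it extends to such a sheaf on $w^{-1}(0)$. Hence coherent factorizations generate $K_0$, and the dense subcategory is everything by~\cite[Theorem~2.1]{Tho}.
\end{proof}

\section{Semiorthogonal decompositions via fixed loci}

\begin{proof}[Proof of Theorem~\ref{thm:sod}]
We may remove from $Y$ the components of $Y^T$ which do not meet $C$. We use the notation of Subsection~\ref{subsec:BB} for the $T$-action, choosing an embedding equivariant for both tori.

Let $T$ act on $\mathbb{A}^1$ with weight $k$. For $(y,z)\in Y\times\mathbb{A}^1$, we set
\[
m_-(y,z)=m_-(y),\qquad
m_+(y,z)=\begin{cases}m_+(y),& z=0,\\ \infty,& z\neq0.\end{cases}
\]
For $c\in\mathbb{R}$, consider the invariant open subset
\[
W_c=\{m_-\le c\le m_+\}\subset Y\times\mathbb{A}^1.
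\]
It is empty for $c\ll0$. For $c\gg0$ it is $Y\times(\mathbb{A}^1\setminus\{0\})$, so that $[W_c/T]=[Y/\mu_k]$. For an integer $m$ we have
\[
W_{m+1/2}=W_m\setminus\{m_+=m\},\qquad W_{m-1/2}=W_m\setminus\{m_-=m\}.
\]

Remove from $W_m$ the points of $\{m_-=m\}$ whose limit for $t\to0$ does not exist in $Y\times\mathbb{A}^1$. Also remove the points of $\{m_+=m\}$ whose limit for $t\to\infty$ does not exist. These subsets are closed, as in Subsection~\ref{subsec:BB}. Since $C$ is proper, they are disjoint from the critical locus $C\times\mathbb{A}^1$. So their removal changes none of the factorization categories.

After this removal, $\{m_-=m\}$ and $\{m_+=m\}$ are the attracting and the repelling locus of $(Y\cap\mathbb{P}(H_m))\times\{0\}$. They are closed. The loci belonging to different fixed components are disjoint, because a point with $m_-=m_+$ is fixed. We may therefore apply Theorem~\ref{thm:BFK} to one component at a time.

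The sum of the tangent weights along $Z_i\times\{0\}$ is $k+d_i\ge0$. So $\MF([W_{m+1/2}/T],w)$ decomposes into $\MF([W_{m-1/2}/T],w)$ and $k+d_i$ copies of $\MF(Z_i,w|_{Z_i})$ for each $Z_i\subset\mathbb{P}(H_m)$. Induction on $m$ gives the first assertion.

For the second, replace $\mathbb{A}^1$ by $\mathbb{A}^k$ with the scalar action. The sums of the tangent weights are unchanged, and the last quotient is $Y\times^T(\mathbb{A}^k\setminus\{0\})$.
\end{proof}

\begin{rmk}\label{rmk:P2}
Let $T$ act on $\mathbb{P}^2$ with weights $(0,0,1)$. The fixed components are a line with $d=1$ and a point with $d=-2$, so the theorem applies for $k\ge2$. For $k=1$ there is no fully faithful functor $\Dbc(\mathbb{P}^1)\to\Dbc(\mathbb{P}^2)$. Indeed $\chi(E,G)-\chi(G,E)$ is divisible by three on $\mathbb{P}^2$, while it equals two for the pair $(\oO,\oO(1))$ on $\mathbb{P}^1$.
\end{rmk}

\section{Applications}

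\subsection{Plane partitions and molten crystals}
Let $(Q,\mathsf{W})$ be the quiver with potential of a consistent brane tiling. Fix a framing vertex and a dimension vector. Let $Y$ be the moduli space of cyclic framed representations of $Q$, and put $w=\operatorname{Tr}\mathsf{W}$. The variety $Y$ is smooth and projective over an affine variety, and $C$ is the corresponding Hilbert scheme of the Jacobi algebra.

Let $\mathbb{T}$ be the torus of rescalings of the arrows under which $\mathsf{W}$ is homogeneous. By~\cite{MR}, the set $C^{\mathbb{T}}$ is finite and is indexed by the molten crystals of the given dimension vector.

A perfect matching gives a cocharacter of $\mathbb{T}$ for which $\mathsf{W}$ has weight one. The cocharacters with this property form a lattice coset, which is Zariski dense in an affine hyperplane not passing through the origin. We have $Y^{\nu}=Y^{\mathbb{T}}$ for every cocharacter $\nu$ outside finitely many linear hyperplanes. So we can choose such a $\nu$ in the coset, and we let $\C$ act through $2\nu$.

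\begin{cor}\label{cor:crystal}
The category $\MF(Y,w)_{C^+}$ has a bounded t-structure with a heart of finite length, whose simple objects are indexed by the molten crystals of the given dimension vector.
\end{cor}

\begin{proof}
A point of $C$ has a limit if and only if its image in the affine quotient does, so $C^+$ is closed. Now apply Theorem~\ref{thm:heart}~(2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:plane}]
This is the case of the quiver with three loops and the potential $x[y,z]$. The fixed points are the monomial ideals of colength $n$, which correspond to plane partitions. The Hilbert-Chow morphism is proper, so a subscheme has a limit if and only if every point of its support does. Since $a,b>0>c$, this means that it is supported on $z=0$.
\end{proof}

\subsection{Varieties with finitely many fixed points}

\begin{proof}[Proof of Corollary~\ref{cor:cell}]
Take $Y=X$ with $w=0$ and the trivial $\C$-action. Then the factorization categories are bounded derived categories of coherent sheaves. Theorem~\ref{thm:sod} gives a full exceptional collection of length $\sum_i(k+d_i)$, where the sum runs over the $\chi(X)$ fixed points. The inverse $T$-action has the same quotient stack and gives a collection of length $\sum_i(k-d_i)$. Both lengths equal the rank of the Grothendieck group, so both equal $k\cdot\chi(X)$.
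\end{proof}

The corollary applies, for example, to every smooth projective spherical variety, with $T$ a general one parameter subgroup of a maximal torus.

\begin{thebibliography}{MNOP06}

\bibitem[Ach09]{Ach}
P.~Achar, \emph{Staggered t-structures on derived categories of equivariant coherent sheaves}, Int. Math. Res. Not. (2009).

\bibitem[AT11]{AT}
P.~Achar and D.~Treumann, \emph{Baric structures on triangulated categories and coherent sheaves}, Int. Math. Res. Not. (2011).

\bibitem[AGH19]{AGH}
B.~Antieau, D.~Gepner and J.~Heller, \emph{K-theoretic obstructions to bounded t-structures}, Invent. Math. \textbf{216} (2019).

\bibitem[AB10]{AB}
D.~Arinkin and R.~Bezrukavnikov, \emph{Perverse coherent sheaves}, Mosc. Math. J. \textbf{10} (2010).

\bibitem[BFK19]{BFK}
M.~Ballard, D.~Favero and L.~Katzarkov, \emph{Variation of geometric invariant theory quotients and derived categories}, J. Reine Angew. Math. \textbf{746} (2019).

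\bibitem[BBD82]{BBD}
A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[BB73]{BB}
A.~Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. \textbf{98} (1973).

\bibitem[BPT]{BPT}
C.~Bu, T.~P\u{a}durariu and Y.~Toda, \emph{Semiorthogonal decompositions for stacks}, arXiv:2605.25976.

\bibitem[Des]{Des}
P.~Descombes, \emph{Hyperbolic localization of the Donaldson-Thomas sheaf}, arXiv:2201.12215.

\bibitem[EP15]{EP}
A.~I.~Efimov and L.~Positselski, \emph{Coherent analogues of matrix factorizations and relative singularity categories}, Algebra Number Theory \textbf{9} (2015).

\bibitem[HL15]{HL}
D.~Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. \textbf{28} (2015).

\bibitem[Hir17]{Hir}
Y.~Hirano, \emph{Derived Kn\"orrer periodicity and Orlov's theorem for gauged Landau-Ginzburg models}, Compos. Math. \textbf{153} (2017).

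\bibitem[Isi13]{Isik}
M.~U.~Isik, \emph{Equivalence of the derived category of a variety with a singularity category}, Int. Math. Res. Not. (2013).

\bibitem[LC07]{LC}
J.~Le and X.-W.~Chen, \emph{Karoubianness of a triangulated category}, J. Algebra \textbf{310} (2007).

\bibitem[MNOP06]{MNOP}
D.~Maulik, N.~Nekrasov, A.~Okounkov and R.~Pandharipande, \emph{Gromov-Witten theory and Donaldson-Thomas theory, I}, Compos. Math. \textbf{142} (2006).

\bibitem[MR10]{MR}
S.~Mozgovoy and M.~Reineke, \emph{On the noncommutative Donaldson-Thomas invariants arising from brane tilings}, Adv. Math. \textbf{223} (2010).

\bibitem[Nee92]{Nee}
A.~Neeman, \emph{The connection between the K-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. \textbf{25} (1992).

\bibitem[PT24]{PT}
T.~P\u{a}durariu and Y.~Toda, \emph{Categorical and K-theoretic Donaldson-Thomas theory of $\mathbb{C}^3$ (part I)}, Duke Math. J. \textbf{173} (2024).

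\bibitem[PV11]{PV}
A.~Polishchuk and A.~Vaintrob, \emph{Matrix factorizations and singularity categories for stacks}, Ann. Inst. Fourier \textbf{61} (2011).

\bibitem[Shi12]{Shi}
I.~Shipman, \emph{A geometric approach to Orlov's theorem}, Compos. Math. \textbf{148} (2012).

\bibitem[Sum74]{Sum}
H.~Sumihiro, \emph{Equivariant completion}, J. Math. Kyoto Univ. \textbf{14} (1974).

\bibitem[TT20]{TT}
Y.~Tanaka and R.~P.~Thomas, \emph{Vafa-Witten invariants for projective surfaces I: stable case}, J. Algebraic Geom. \textbf{29} (2020).

\bibitem[Tha96]{Tha}
M.~Thaddeus, \emph{Geometric invariant theory and flips}, J. Amer. Math. Soc. \textbf{9} (1996).

\bibitem[Tho97]{Tho}
R.~W.~Thomason, \emph{The classification of triangulated subcategories}, Compos. Math. \textbf{105} (1997).

\bibitem[Toda]{TodaBook}
Y.~Toda, \emph{Categorical Donaldson-Thomas theory for local surfaces}, arXiv:1907.09076.

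\bibitem[Todb]{TodaTheta}
Y.~Toda, \emph{Semiorthogonal decompositions for categorical Donaldson-Thomas theory via $\Theta$-stratifications}, arXiv:2106.05496.

\bibitem[Todc]{TodaDol}
Y.~Toda, \emph{The Dolbeault geometric Langlands-type conjecture for smooth surfaces}, arXiv:2611.33778.

\end{thebibliography}
\end{document}
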